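# Fluctuations and large deviations of symmetric exclusion on general networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the non-equilibrium central limit theorem and the full dynamical large deviation principle for symmetric exclusion on general weighted graphs, assuming two conditions on a single random walk. The first is convergence of its semigroup. The second is a fourth-moment condition on jumps; it is automatic for diffusive limits, and we prove it necessary for the central limit theorem. The results cover long-range exclusion in every superdiffusive regime of the slow-barrier model, and exclusion among percolating i.i.d. conductances in every dimension $d\ge2$, without moment assumptions.

## 1. Introduction

Cardoso, Gonçalves and Jiménez-Oviedo [CGJ] derived fractional hydrodynamic equations for long-range exclusion with a slow barrier, leaving convergence open in one regime. Macroscopic fluctuation theory [MFT] asks for two further levels of description: the Gaussian fluctuations around the hydrodynamic profile, and the probabilities of all other profiles. For homogeneous nearest-neighbour exclusion both are classical [R, KOV]. For inhomogeneous or long-range rates, the best results I know are the following.

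- **Hydrodynamics** follows from convergence of one random walk in great generality, by work of Nagy, Jara and Faggionato; see [F, CFS].
- **Non-equilibrium fluctuations** are known for one-dimensional elliptic conductances [JL] and for one slow bond [EFGNT]. Relative entropy methods treat homogeneous gradient models in $d\le3$ [LS]. In higher-dimensional random media, and for the slow barrier, the results concern equilibrium, e.g. [FSV, CGJ2]. The long-range case, even for symmetric rates, is listed as open in [GKX, §1.4].
- **Large deviations** are known for one slow bond, with the lower bound restricted to smooth paths [FN]. Bernardin, Gonçalves and Mangi [BGM] recently treated a superdiffusive Gaussian Ginzburg–Landau model; see also [BH]. Chen [C] proved the superexponential local ergodic theorem on strongly recurrent graphs.

Theorems 1 and 2 below give both levels on general networks. They require no translation invariance, ellipticity, heat kernel bound or smoothness of the limiting profile. The main new step is Lemma 7, which replaces the one-block and two-block estimates. Reservoirs are not considered.

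## 2. Setting and results

**The limit.** Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on $L^2(m)$ whose semigroup satisfies $P_t1=1$. Put $\mathcal F_b=\mathcal F\cap L^\infty$. We always use quasi-continuous versions.

Write $\nabla f(x,y)=f(y)-f(x)$. The Beurling–Deny formula [FOT, §3.2] reads
$$\mathcal E(f,g)=\int_X d\Gamma(f,g)+\frac12\int_{X^2}\nabla f\,\nabla g\,dJ,$$
where $\Gamma$ obeys the chain rule and $J$ is symmetric. Let $\mu_{f,g}$ be the measure on $X^2$ equal to $\Gamma(f,g)$ on the diagonal and to $\frac12\nabla f\nabla g\,J$ off it. Repeated arguments are dropped, so $\mu_f=\mu_{f,f}$. Put
$$\chi(r)=r(1-r),\qquad q_\rho(x,y)=\rho(x)(1-\rho(y)).$$

**The networks.** Let $V_n\subset X$ be locally finite and $N=N_n\to\infty$, with $m_n=N^{-1}\sum_{x\in V_n}\delta_x\to m$ vaguely. Let $c_n(x,y)\ge0$ be symmetric with finite row sums, and suppose that the walk with generator $L_nf(x)=\sum_yc_n(x,y)\nabla f(x,y)$ does not explode. Denote its semigroup by $P^n_t$. Its Dirichlet form $\mathcal E_n$ on $L^2(m_n)$ has jump measure $J_n=c_n/N$, and $\mu^n_{f,g}$ is defined as above.

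The exclusion process $\eta_t\in\{0,1\}^{V_n}$ exchanges the occupations of $x$ and $y$ at rate $c_n(x,y)$. We regard $\pi^n_t=\eta_tm_n$, $t\le T$, as an element of the Skorokhod space $\mathbb D$ of paths of Radon measures with the vague topology.

**The hypotheses.** Say that $u_n\to u$ *vaguely* if $u_nm_n\to um$ vaguely. A uniformly bounded sequence converges *locally* if also $u_n^2\to u^2$ vaguely; this is the analogue of $L^2_{loc}$ convergence. Put $\mathcal Q(f)=\frac12\int(\nabla f)^4dJ$, and define $\mathcal Q_n$ likewise.

> **(W)** If $u_n$ is uniformly bounded and $u_n\to u$ vaguely, then $P^n_tu_n\to P_tu$ locally for every $t>0$.
>
> **(J)** $\liminf_n\mathcal Q_n(P^n_t\phi)\ge\mathcal Q(P_t\phi)$ for all $\phi\in C_c(X)$ and $t>0$.

Condition (J) holds trivially when the limit is a diffusion, since then $J=0$.

Fix $a\in(0,1)$ and let $\nu_a$ be the Bernoulli product measure. As in [CGJ], call initial laws $\lambda_n$ *admissible* if the relative entropy satisfies $\operatorname{Ent}(\lambda_n|\nu_a)=O(N)$ and $\pi^n_0\to\rho_0m$ in probability for a deterministic $\rho_0$. The entropy condition is void if $|V_n|=O(N)$. Define
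$$Z^n_t(\phi)=N^{-1/2}\sum_x\phi(x)\big(\eta_t(x)-P^n_t\eta_0(x)\big),$$
$$Y^n_t(\phi)=N^{-1/2}\sum_x\phi(x)\big(\eta_t(x)-\mathbb E\eta_t(x)\big).$$

**Theorem 1 (fluctuations).** Assume (W).

(i) Suppose (J) holds and the initial laws are admissible. Put $\rho_t=P_t\rho_0$. Then the finite-dimensional distributions of $Z^n_t(\phi)$, $\phi\in C_c(X)$, converge to those of the centred Gaussian field with
$$\mathbb E\,Z_t(\phi)Z_{t'}(\phi')=2\int_0^{t\wedge t'}\!\!\int q_{\rho_s}\,d\mu_{P_{t-s}\phi,\,P_{t'-s}\phi'}\,ds. \tag{1}$$
Moreover, $Z^n$ is asymptotically independent of $\eta_0$.

(ii) If in addition the initial laws are product measures, $Y^n$ converges in the same sense to the centred Gaussian field whose covariance is (1) plus $\int\chi(\rho_0)P_t\phi\,P_{t'}\phi'\,dm$. The process $Y^n_\cdot(\phi)$ converges in $D([0,T],\mathbb R)$ whenever $\mathcal E_n(\phi)$ is bounded and $\int|\nabla\phi|\,dJ_n$ grows at most polynomially in $N$.

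(iii) Conversely, if the convergence in (i) holds for all admissible initial laws, then (J) holds.

Let $\mathcal A$ be the set of vaguely continuous paths $\rho_tm$ with $0\le\rho\le1$ and
$$\rho-a\in L^\infty(0,T;L^2)\cap L^2(0,T;\mathcal F).$$
Let $\mathcal T$ be the space of step functions $H=\sum_if_i1_{(t_{i-1},t_i]}$ with $f_i\in\mathcal F\cap C_c(X)$. For $\rho\in\mathcal A$ put
$$\ell(\rho,H)=\sum_i\langle\rho_{t_i}-\rho_{t_{i-1}},f_i\rangle+\int_0^T\mathcal E(\rho_t-a,H_t)\,dt,$$
$$\mathcal K(\rho,H)=\int_0^T\Big[\int\chi(\rho_t)\,d\Gamma(H_t)+\int q_{\rho_t}\big(e^{\nabla H_t}-1-\nabla H_t\big)\,dJ\Big]dt,$$
$$I(\rho)=\sup_{H\in\mathcal T}\{\ell(\rho,H)-\mathcal K(\rho,H)\}.$$

**Theorem 2 (large deviations).** Assume (W) and (J). Start from the product measure with profile $g:X\to(0,1)$, where $g-a\in C_c(X)$. Then $\pi^n$ satisfies the full large deviation principle in $\mathbb D$ with speed $N$. The rate function is good, is infinite off $\mathcal A$, and on $\mathcal A$ equals $S_g(\rho_0)+I(\rho)$, where
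$$S_g(r)=\int\Big[r\log\frac rg+(1-r)\log\frac{1-r}{1-g}\Big]dm.$$

**Theorem 3 (examples).** Conditions (W) and (J) hold in the following cases.

(a) *The slow barrier of [CGJ].* Let $\gamma\in(0,2)$, $\alpha>0$, $\beta\ge0$ and $p(z)=c_\gamma|z|^{-1-\gamma}$. Take $V_n=\mathbb Z/n$, $N=n$ and $c_n(\frac xn,\frac yn)=n^\gamma p(x-y)$, multiplied by $\alpha n^{-\beta}$ when exactly one of $x,y$ is negative.

The limit has $\Gamma=0$. The measure $J$ has density $p(x-y)$ for points on the same side of $0$, and $\alpha1_{\beta=0}\,p(x-y)$ for points on opposite sides. If $\beta=0$ or $\beta<\gamma-1$, then $X=\mathbb R$. Otherwise $X=(-\infty,0^-]\sqcup[0^+,\infty)$. If $\beta=\gamma-1>0$, then $J$ also has atoms of mass $\alpha\sum_{z\ge1}zp(z)$ at $(0^\mp,0^\pm)$. In all cases $\mathcal F$ is the closure of $\mathrm{Lip}_c(X)$.

(b) *Random conductances.* Let $d\ge2$, and let $\omega_e\in[0,\infty)$ be i.i.d. on the edges of $\mathbb Z^d$, with $\mathbb P(\omega_e>0)>p_c$ and infinite cluster $\mathcal C$. Take $V_n=\mathcal C/n$, $N=n^d$ and $c_n=n^2\omega$. The conditions hold for almost every $\omega$, with Brownian motion as the limit.

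(c) *A nearest-neighbour slow bond.* Take $V_n=\mathbb Z/n$, $N=n$ and conductances $n^2$, except for one bond at the origin with conductance $\kappa n$, $\kappa>0$.

By contrast, two adjacent bonds of conductance $2\kappa n$ satisfy (W) with the same limit as (c), but violate (J). Thus the hydrodynamic equation alone does not determine the fluctuations.

## 3. One-particle calculus

Assume (W). Norms $\|\cdot\|$ and brackets refer to $L^2(m_n)$ or $L^2(m)$. A vaguely convergent sequence converges *weakly* if its norms are bounded, and *strongly* if they converge to the norm of the limit. These notions obey the usual Hilbert space rules [KS].

By [KS, Theorem 2.4], strong convergence of the semigroups is equivalent to Mosco convergence, which means:

- $\liminf\mathcal E_n(u_n)\ge\mathcal E(u)$ whenever $u_n\to u$ weakly;
- each $f\in\mathcal F$ is a strong limit of some $f_n$ with $\mathcal E_n(f_n)\to\mathcal E(f)$.

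This applies under (W), because $\|P^n_t\phi\|^2=\langle\phi,P^n_{2t}\phi\rangle$.

Write $u_n\rightsquigarrow u$ if $u_n\to u$ vaguely with bounded sup norms, $L^2$ norms and energies. Write $f_n\Rightarrow f$ if moreover the convergence is strong and $\mathcal E_n(f_n)\to\mathcal E(f)$. All statements below also hold along subsequences.

**Lemma 4.**

(a) Each $f\in\mathcal F_b$ admits $f_n\Rightarrow f$. If $f_n\to f$ strongly and boundedly, then $P^n_tf_n\Rightarrow P_tf$ for $t>0$.

(b) If $u_n\rightsquigarrow u$, then $u\in\mathcal F_b$ and $u_n\to u$ locally. Hence $\rightsquigarrow$ is preserved by products and absolute values.

(c) If $f_n\Rightarrow f$ and $u_n\rightsquigarrow u$, then $\mathcal E_n(f_n,u_n)\to\mathcal E(f,u)$. Hence $\Rightarrow$ is linear.

(d) Condition (J) holds if and only if $f_n\Rightarrow f$ always implies $f_n^2\Rightarrow f^2$.

*Proof.* (a) Truncate a Mosco sequence. For the second claim, the convex functions $t\mapsto\|P^n_tf_n\|^2$ converge, and hence so do their derivatives.

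(b) Use (W) and $\|u_n-P^n_tu_n\|^2\le t\,\mathcal E_n(u_n)$.

(c) Apply the Mosco lower bound to $f_n+su_n$, and let $s\to0$ from both sides.

(d) Expansion and the chain rule give $3\mathcal E(f^2)=4\mathcal E(f,f^3)-\mathcal Q(f)$, and likewise for $\mathcal E_n$. By (c), $f_n\Rightarrow f$ therefore implies
$$3\big(\mathcal E_n(f_n^2)-\mathcal E(f^2)\big)=\mathcal Q(f)-\mathcal Q_n(f_n)+o(1).$$
The left side has nonnegative lower limit. So $f_n^2\Rightarrow f^2$ if and only if $\liminf\mathcal Q_n(f_n)\ge\mathcal Q(f)$.

It remains to extend this inequality from the sequences in (J) to all $f_n\Rightarrow f$. The functional $\mathcal Q^{1/4}$ is a seminorm with $\mathcal Q(h)\le4\|h\|_\infty^2\mathcal E(h)$, and likewise for $\mathcal Q_n$. Every $f\in\mathcal F_b$ is an $\mathcal F$-limit of uniformly bounded functions $P_t\phi$. This gives the extension. It also shows that (J) need only be checked on a suitable countable family of pairs $(t,\phi)$. ∎

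For $f,g\in\mathcal F_b$ and $u,v\in\mathcal F_b\cup\{1\}$, with $\mathcal E(1,\cdot)=0$, expansion gives
$$2\int u(x)v(y)\,d\mu_{f,g}=\mathcal E(uf,vg)+\mathcal E(ug,vf)-\mathcal E(u,vfg)-\mathcal E(v,ufg). \tag{2}$$
In particular,
$$\int u(x)\,d\mu_f=\mathcal E(uf,f)-\tfrac12\mathcal E(u,f^2). \tag{3}$$
Also $|\mu_{f,g}|\le\frac12(\mu_f+\mu_g)$. The same facts hold on the networks.

**Lemma 5.** Assume (J), and let $f_n\Rightarrow f$, $g_n\Rightarrow g$.

(a) If $u_n\rightsquigarrow u$ componentwise, with values in $\mathbb R^k$, and $\Theta$ is continuous, then
$$\int\Theta(u_n(x),u_n(y))\,d\mu^n_{f_n,g_n}\to\int\Theta(u(x),u(y))\,d\mu_{f,g}.$$

(b) If $0\le w_n\le1$ has bounded energy and tends to $0$ vaguely, then $\int w_n(x)\,d\mu^n_{f_n}\to0$.

*Proof.* If $w_n\rightsquigarrow0$, assertion (b) follows from (3) and Lemma 4(b)–(d).

For (a), choose $\tilde u_n\Rightarrow u$. The case just proved, applied to the components of $|u_n-\tilde u_n|$, lets us replace $u_n$ by $\tilde u_n$. By Lemma 4(d) and polarization, $\Rightarrow$ is preserved by products. So (2) proves the claim for polynomial $\Theta$, and uniform approximation proves it in general.

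For general $w_n$ in (b), take $\zeta_n\Rightarrow\zeta\in\mathcal F\cap C_c$ with values in $[0,1]$. Then $\zeta_nw_n\rightsquigarrow0$. Moreover $\int(1-\zeta_n(x))\,d\mu^n_{f_n}\to\int(1-\zeta(x))\,d\mu_f$, which vanishes as $\zeta\uparrow1$. ∎

## 4. Reductions and martingales

**We may assume that each $V_n$ is finite.** In the stirring construction, $\eta_t(x)$ is the value of $\eta_0$ at the end of a backward random walk. Let $K_n$ be a compact exhaustion of $X$. For fixed $n$, the backward walks from $(V_n\cap K_n)\times[0,n]$ visit finitely many sites almost surely. Choose a finite $V_n'$ containing all of them with probability at least $1-e^{-N^2}$. On that event the processes on $V_n$ and $V_n'$ agree on $K_n\times[0,n]$, for every initial configuration. So (W) and the conclusions of Theorems 1 and 2 transfer between the two systems.

As $V_n'\uparrow V_n$ with $n$ fixed, the truncated version of $P^n_t\phi$ converges pointwise. Its energy converges too, by the convexity argument in Lemma 4(a). Hence its gradient converges in $L^2(J_n)$, and its $\mathcal Q_n$-value converges. Enlarging $V_n'$ and using the countable family from Lemma 4(d), we therefore preserve the validity or failure of (J).

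From now on $V_n$ is finite. Let $\mathcal L$ be the exclusion generator and $\mathbb P_n$ the path law started from $\nu_a$.

**Martingales.** Define $\ell_n,\mathcal K_n$ by the formulas for $\ell,\mathcal K$, using $\mathcal E_n$. Then
$$\exp N\big[\ell_n(\eta,H)-\mathcal K_n(\eta,H)\big] \tag{4}$$
is the density of the process with rates $c_n\,q_\eta\,e^{\nabla H_t}$ relative to the exclusion process.

Since $\mathcal L\langle\eta,f\rangle=\langle\eta,L_nf\rangle$, the process $s\mapsto\sqrt N\langle\eta_s,P^n_{t-s}f\rangle$ is a martingale with total increment $Z^n_t(f)$. Its jumps are at most $2\|f\|_\infty/\sqrt N$. Its predictable bracket has derivative
$$2\int q_{\eta_s}\,d\mu^n_{P^n_{t-s}f}\le\mathcal E_n(P^n_{t-s}f). \tag{5}$$
In particular, $\mathbb E\,Z^n_t(f)^2\le\|f\|^2/2$.

**Exponential tightness.** For $0\le\phi\in C_c$ let $g_n=r^{-1}\int_0^rP^n_s\phi\,ds$. Conservation of mass gives $\|g_n-\phi\|_{L^1}=2\|(\phi-g_n)_+\|_{L^1}$, which vanishes as $n\to\infty$ and then $r\to0$. For fixed $r$, the quantities $\|g_n\|_\infty$, $\|L_ng_n\|_{L^1}$ and $\mathcal E_n(g_n)$ are bounded. So for each real $b$ there is a constant $C_{b,r}$ such that
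$$\exp N\big(b\langle\eta_t-\eta_0,g_n\rangle-C_{b,r}\,t\big)$$
is a supermartingale. The maximal inequality and a union bound over time intervals give, uniformly in the initial law,
$$\lim_{\delta\to0}\limsup_n\frac1N\log\mathbb P\Big(\sup_{|t-s|\le\delta}|\langle\eta_t-\eta_s,\phi\rangle|>\epsilon\Big)=-\infty.$$
As $\pi^n_t\le m_n$, this proves exponential tightness [FK, Theorem 4.1].

Together with (5) and (W), it also shows that $\pi^n\to(P_t\rho_0)m$ in probability whenever $\pi^n_0\to\rho_0m$. By Theorem 3(a), this includes the regime $0<\beta<\gamma-1$ left open in [CGJ].

## 5. Local equilibrium

We use two published facts. First, exclusion started from a deterministic configuration has a strongly Rayleigh law $\kappa$ at each time. This property passes to marginals and implies negative correlations [BBL].

Second, if $W$ is 1-Lipschitz for the Hamming distance and depends on $k$ coordinates, then $\kappa(|W-\kappa(W)|>s)\le5e^{-s^2/48k}$ [PP, Theorem 3.2 and the following remark]. By the entropy inequality, every law $\kappa'$ then satisfies
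$$\kappa'\big((W-\kappa(W))^2\big)\le96k\big(\operatorname{Ent}(\kappa'|\kappa)+\log6\big). \tag{6}$$

For a law $\lambda$ on configurations put
$$v_\lambda(x)=\max_{y\ne x}|\operatorname{Cov}_\lambda(\eta(x),\eta(y))|.$$
Let $\kappa^\xi_t$ be the law at time $t$ when $\eta_0=\xi$.

**Lemma 6.** Under (W), $\sup_\xi\int_Kv_{\kappa^\xi_t}\,dm_n\to0$ for every compact $K$ and $t>0$.

*Proof.* Let $p_t(x,y)$ be the transition probabilities of the walk and $r_t=P^n_t\xi$. For $x\ne y$ put $\Delta_t(x,y)=-\operatorname{Cov}(\eta_t(x),\eta_t(y))\ge0$. Conservation of the particle number gives $\sum_{y\ne x}\Delta_t(x,y)=\operatorname{Var}\eta_t(x)\le1/4$.

Let $t=s+\delta$, and let $\mathsf x,\mathsf y$ be the positions at time $\delta$ of stirring particles started at $x,y$. Duality gives
$$\Delta_t(x,y)=\mathbb E\,\Delta_s(\mathsf x,\mathsf y)-\operatorname{Cov}(r_s(\mathsf x),r_s(\mathsf y)).$$
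Put $b=p_\delta(x,\cdot)+p_\delta(y,\cdot)$ and $\theta^2=\max_zp_\delta(x,z)\le p_{2\delta}(x,x)^{1/2}$. Negative correlation for two particles gives $\mathbb P(\mathsf x=z,\mathsf y=z')\le b(z)b(z')$.

The set $\{b>\theta\}$ has at most $2/\theta$ points, so it contains $\mathsf x$ with probability at most $2\theta$. Therefore
$$\mathbb E\,\Delta_s(\mathsf x,\mathsf y)\le\frac\theta2+\theta\sum_{z'}b(z')\sum_{z\ne z'}\Delta_s(z,z')\le\theta.$$
With Cauchy–Schwarz for the covariance term, we obtain
$$v_{\kappa^\xi_t}(x)\le p_{2\delta}(x,x)^{1/4}+\big(P^n_\delta(r_s^2)-r_t^2\big)^{1/2}(x). \tag{7}$$

Independent fair signs $\sigma(x)$ tend to $0$ vaguely in probability, and $\mathbb E(P^n_\delta\sigma(x))^2=p_{2\delta}(x,x)$. By (W), the first term in (7) has vanishing integral over $K$.

For the second term, take any sequence $\xi_n$ and pass to a subsequence with vague limit $r$. By (W), the expression under the square root converges vaguely to $P_\delta((P_{t-\delta}r)^2)-(P_tr)^2$. This tends to $0$ in $L^1_{loc}$ as $\delta\to0$, by strong continuity and conservativeness. ∎

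Write $\eta^{xy}$ for the exchanged configuration. Define
$$h_\lambda(x,y)^2=\sum_\eta\Big(\sqrt{\lambda(\eta^{xy})}-\sqrt{\lambda(\eta)}\Big)^2,$$
$$\mathcal D(\lambda)=\frac14\int h_\lambda^2\,dJ_n=-\frac1N\sum_\eta\sqrt\lambda\,\mathcal L\sqrt\lambda.$$
Let $\bar\lambda(x)=\lambda(\eta(x)=1)$. Exchanging $x$ and $y$ moves $\lambda$ by at most $h_\lambda(x,y)$ in total variation. It also interchanges the values of $\bar\lambda$ at $x$ and $y$, and those of $v_\lambda$. Thus $|\nabla\bar\lambda|\le h_\lambda$ and $|\nabla v_\lambda|\le3h_\lambda$, so
$$\mathcal E_n(\bar\lambda)\le2\mathcal D(\lambda),\qquad\mathcal E_n(v_\lambda)\le18\mathcal D(\lambda). \tag{8}$$

The next lemma says that a typical site is asymptotically uncorrelated with every other site.

**Lemma 7.** Assume (W). Suppose that $\mathcal D(\lambda_n)$ is bounded and that under $\lambda_n$ the measure $\eta m_n$ converges in probability to a deterministic limit. Then $v_{\lambda_n}\to0$ vaguely.

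*Proof.* Write $\lambda=\lambda_n$ and fix $\epsilon>0$. Following Donsker and Varadhan, multiply the rate of each transition $\eta\to\eta'$ by $\sqrt{\lambda(\eta')/\lambda(\eta)}$. The resulting chain on the support of $\lambda$ is reversible for $\lambda$. Its stationary entropy rate relative to exclusion is $N\mathcal D(\lambda)$, since the logarithmic terms cancel by antisymmetry. Its states $\xi,\eta$ at times $0,\epsilon$ therefore both have law $\lambda$, and
$$\mathbb E\operatorname{Ent}\big(\mathrm{Law}(\eta\mid\xi)\,\big|\,\kappa^\xi_\epsilon\big)\le\epsilon N\mathcal D(\lambda). \tag{9}$$

Let $A=V_n\cap K$ with $K$ compact, so that $|A|=O(N)$. For $x\in A$ choose $z(x)\ne x$ and a sign $s_x$ with $v_\lambda(x)=s_x\operatorname{Cov}(\eta(x),\eta(z(x)))$. Let $k_z$ be the number of $x\in A$ with $z(x)=z$, and put
$$U_z=\sum_{x:\,z(x)=z}s_x\big(\eta(x)-P^n_\epsilon\xi(x)\big).$$
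Then
$$\sum_{x\in A}v_\lambda(x)\le\mathbb E\sum_z(\eta(z)-\bar\lambda(z))U_z+\sum_{x\in A}\mathbb E\,|P^n_\epsilon(\xi-\bar\lambda)(x)|.$$
The last sum is $o(N)$ by (W), because $\xi-\bar\lambda\to0$ vaguely in probability.

Fix $R\ge1$. The sum over $z$ is at most
$$W_\xi(\eta)=\sum_{k_z\le R}(\eta(z)-\bar\lambda(z))U_z+\sum_{k_z>R}|U_z|.$$
This function is $(R+1)$-Lipschitz in $\eta$ and depends on at most $2|A|$ coordinates.

Under $\kappa^\xi_\epsilon$ each $U_z$ is centred. The covariance matrix of $\eta$ has absolute row sums at most $1/2$, so $\kappa^\xi_\epsilon(|U_z|)\le\sqrt{k_z}$. By Lemma 6, uniformly in $\xi$,
$$\kappa^\xi_\epsilon(W_\xi)\le\sum_{x\in A}v_{\kappa^\xi_\epsilon}(x)+\frac{|A|}{\sqrt R}=o(N)+\frac{|A|}{\sqrt R}.$$
Applying (6) conditionally on $\xi$, and then (9), gives
$$\limsup_n\int_Kv_\lambda\,dm_n\le C\big(R\sqrt\epsilon+R^{-1/2}\big).$$
Let $\epsilon\to0$ and then $R\to\infty$. ∎

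**Proposition 8.** Assume (W) and (J). Let $\mathbb Q_n$ be path laws with $\operatorname{Ent}(\mathbb Q_n|\mathbb P_n)\le CN$, under which $\pi^n$ converges in probability to a deterministic path. Then that path is some $\rho\in\mathcal A$.

Moreover, let $f^n_t\Rightarrow f_t$ and $g^n_t\Rightarrow g_t$ for each $t$, measurably in $t$ and with uniformly bounded sup norms and energies. For every continuous $\psi$,
$$\mathbb E_{\mathbb Q_n}\int_0^T\mathcal E_n(\eta_t,f^n_t)\,dt\to\int_0^T\mathcal E(\rho_t-a,f_t)\,dt,$$
$$\mathbb E_{\mathbb Q_n}\int_0^T\!\!\int q_{\eta_t}\psi(\nabla f^n_t)\,d\mu^n_{f^n_t,g^n_t}\,dt\to\int_0^T\!\!\int q_{\rho_t}\psi(\nabla f_t)\,d\mu_{f_t,g_t}\,dt.$$

*Proof.* The limit is continuous because the jumps of $\pi^n$ vanish. It is dominated by $m$, so it has a density $\rho$.

Let $\lambda_t$ be the law of $\eta_t$ under $\mathbb Q_n$. Put $F_t=\sqrt{\lambda_t}+\epsilon$ and $U_t=-\mathcal LF_t/F_t$. The symmetric matrix $\mathcal L+U_t$ has a positive null vector, so its top eigenvalue is $0$. The Feynman–Kac bound [KL, Appendix 1, §7] gives $\mathbb E_{\mathbb P_n}\exp\int_0^TU_t(\eta_t)\,dt\le1$. The entropy inequality and $\epsilon\to0$ yield
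$$\int_0^T\mathcal D(\lambda_t)\,dt\le C.$$
Superadditivity of entropy and Pinsker's inequality give $\|\bar\lambda_t-a\|^2\le C/2$. Hence $\bar\lambda_t-a\to\rho_t-a$ weakly. By (8), the Mosco lower bound and Fatou's lemma, $\rho\in\mathcal A$.

Fix $t$ and $R$, and consider those $n$ with $\mathcal D(\lambda_t)\le R$. Along them $\bar\lambda_t-a\rightsquigarrow\rho_t-a$, so the first expected integrand converges by Lemma 4(c). For the second, note that for $x\neq y$,
$$|\mathbb E\,q_{\eta_t}(x,y)-q_{\bar\lambda_t}(x,y)|\le v_{\lambda_t}(x).$$
The integral of this error vanishes by (8), Lemma 7 and Lemma 5(b). The main term converges by Lemma 5(a).

Apply dominated convergence to the differences of the integrands, multiplied by $1_{\{\mathcal D(\lambda_t)\le R\}}$. The remaining times have measure at most $C/R$, and the expected integrands are bounded by a constant times $1+\sqrt{\mathcal D(\lambda_t)}$. Their contribution vanishes as $R\to\infty$. ∎

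## 6. Proof of Theorem 1

**(i)** A sum $\sum_iZ^n_{t_i}(\phi_i)$ is the terminal value of a martingale with vanishing jumps. Its bracket is
$$2\int_0^t\!\!\int q_{\eta_s}\,d\mu^n_{f^n_s}\,ds,\qquad f^n_s=\sum_i1_{s<t_i}P^n_{t_i-s}\phi_i.$$
The intervals $[t_i-\delta,t_i]$ contribute negligibly as $n\to\infty$ and then $\delta\to0$, because
$$2\int_0^\delta\mathcal E_n(P^n_s\phi)\,ds=\|\phi\|^2-\|P^n_\delta\phi\|^2.$$
Elsewhere Proposition 8 applies. So the expected bracket converges to the value prescribed by (1).

Conditioning on events of probability bounded below preserves the hypotheses of Proposition 8 and the limit path. The conditional expectations of the bracket therefore have the same limit. Taking the events that the bracket lies $\epsilon$ above, or $\epsilon$ below, this limit shows that it converges in probability. The martingale central limit theorem gives (1).

Conditioning $\eta_0$ on events of probability bounded below preserves admissibility and the Gaussian limit. This is the asymptotic independence.

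**(ii)** We have $Y^n_t(\phi)=Y^n_0(P^n_t\phi)+Z^n_t(\phi)$. Here and in the statement, product initial laws with profile $\rho_0$ are understood in the usual sense that their marginals converge locally to $\rho_0$. Lindeberg's theorem and (i) give the finite-dimensional limit.

For tightness, write
$$Y^n_t(\phi)-Y^n_s(\phi)=\big[Y^n_t(\phi)-Y^n_s(P^n_{t-s}\phi)\big]+Y^n_s(P^n_{t-s}\phi-\phi).$$
The first term is a martingale increment with bracket at most $(t-s)\mathcal E_n(\phi)$. The same quantity bounds $\|P^n_{t-s}\phi-\phi\|^2$. The second term is an independent sum plus a martingale. By (5) and the Burkholder–Rosenthal inequality,
$$\|Y^n_t(\phi)-Y^n_s(\phi)\|_{L^p}\le C_p\big(|t-s|^{1/2}+N^{-1/2}\big),\qquad p<\infty.$$

On a grid of mesh $N^{-k}$, $k\ge1$, this is $O(|t-s|^{1/2k})$. Kolmogorov's criterion makes the interpolated processes tight. Between grid points use Dynkin's decomposition. Its martingale has vanishing jumps and a uniformly Lipschitz bracket, so it is tight with continuous limits. Its drift is at most $\sqrt N\int|\nabla\phi|\,dJ_n$, which is negligible over time $N^{-k}$ for large $k$.

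**(iii)** Let $f_n\Rightarrow f$, scaled so that $|f_n|\le a\wedge(1-a)$. Pass to a subsequence along which $\mathcal E_n(f_n^2)\to e$. By Lemma 4(d), it suffices to prove $e\le\mathcal E(f^2)$.

Start from the product law with marginals $a+f_n$, which is admissible. Let $\sigma_t^2(f)$ be the variance given by (1). The assumed convergence, Fatou's lemma and the $L^2$ bound following (5) give
$$\liminf_n\mathbb E\,Z^n_t(f_n)^2\ge\sigma_t^2(f). \tag{10}$$

Fix $0<s<t$ and put $u=P^n_sf_n$, $b=P^n_s(f_n^2)$ and $g=P^n_{t-s}f_n$. With stirring particles run for time $s$,
$$-2\operatorname{Cov}(\eta_s(x),\eta_s(y))=-2\operatorname{Cov}(f_n(\mathsf x),f_n(\mathsf y))\le(b-u^2)(x)+(b-u^2)(y).$$
So the expectation of the left side of (5) is at most $A_n(u,b,g)-B_n$, where
$$A_n(u,b,g)=2\int\big[\chi(a)+(1-2a)u(x)+b(x)\big]\,d\mu^n_g,$$
$$B_n=\int(u(x)+u(y))^2\,d\mu^n_g.$$
By (3) and Lemma 4(a)–(c), $A_n$ converges to its continuum analogue $A(P_sf,P_s(f^2),P_{t-s}f)$. This step does not use (J).

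The triangle inequality gives
$$B_n^{1/2}\ge\mathcal E_n(f_n^2)^{1/2}-2\mathcal E_n(g-f_n)^{1/2}-2\Big(\int(u-f_n)^2(x)\,d\mu^n_{f_n}\Big)^{1/2}.$$
By (3), the upper limit of the last integral is at most $\mathcal E(w^2f,f)+C\mathcal E(w)^{1/2}$, where $w=P_sf-f$. This vanishes as $s\to0$, since $w\to0$ in $\mathcal F$ and $w^2f\to0$ weakly in $\mathcal F$.

In the limit space, $\mu_g\to\mu_f$ in total variation when $g\to f$ in $\mathcal F$. Also, by (3), $\int|w(x)|\,d\mu_f\to0$ when $w\to0$ boundedly in $\mathcal F$. Integrating over $s$, we find as $t\to0$ that
$$\limsup_nt^{-1}\mathbb E\,Z^n_t(f_n)^2\le A(f,f^2,f)-e+o(1),$$
$$t^{-1}\sigma_t^2(f)=A(f,f^2,f)-\mathcal E(f^2)+o(1).$$
Now (10) gives $e\le\mathcal E(f^2)$. ∎

## 7. Proof of Theorem 2

The initial law has density $\exp N(\langle\eta,\phi\rangle-b_n)$ with respect to $\nu_a$, where $\phi\in C_c$ and $b_n$ converges. By Varadhan's lemma we may assume $g=a$. In view of exponential tightness, it suffices to prove matching bounds for small balls [DZ, Theorem 4.1.11 and Lemma 1.2.18].

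For $H\in\mathcal T$, obtain $H^n$ by replacing each $f_i$ with some $f^n_i\Rightarrow f_i$. Let $\mathcal B$ be the derivative of $\mathcal K$ in $H$:
$$\mathcal B(\rho,H;G)=\int_0^T\Big[2\int\chi(\rho)\,d\Gamma(H,G)+\int q_\rho(e^{\nabla H}-1)\nabla G\,dJ\Big]dt.$$
Under the hypotheses of Proposition 8, the expectations of $\ell_n(\eta,H^n)$, $\mathcal K_n(\eta,H^n)$ and $\mathcal B_n(\eta,H^n;G^n)$ converge to their continuum values at $\rho$. For the last two, take $\psi(s)=2(e^s-1-s)/s^2$ and $\psi(s)=2(e^s-1)/s$.

### 7.1 Upper bound

Suppose that $\lim_{r\to0}\limsup_nN^{-1}\log\mathbb P_n(\pi^n\in B(\pi,r))=-c>-\infty$. Along a subsequence, conditioning on slowly shrinking balls gives laws $\mathbb Q_n$ that concentrate at $\pi$ and have entropy at most $N(c+o(1))$. By Proposition 8, $\pi$ is some $\rho\in\mathcal A$. The entropy inequality and (4) give
$$c\ge\int\big[\phi\rho_0-\log(1-a+ae^\phi)\big]dm+\ell(\rho,H)-\mathcal K(\rho,H)$$
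for all $\phi\in C_c$ and $H\in\mathcal T$. Hence $c\ge S_a(\rho_0)+I(\rho)$.

### 7.2 A stability estimate

Put $\Phi(r)=r\log r-r+1\ge(\sqrt r-1)^2$ and $\|G\|_{\mathcal E}^2=\int_0^T\mathcal E(G_t)\,dt$. Define
$$\mathcal R(H|G)=\int_0^T\Big[\int d\Gamma(H-G)+\int e^{\nabla G}\,\Phi\big(e^{\nabla(H-G)}\big)\,dJ\Big]dt.$$
Let $\tau_\theta$ be truncation to $[-\theta,\theta]$, and $F_\theta(s)=\int_0^s\tau_\theta$. The following is a quantitative form of the classical $L^1$-contraction argument.

**Lemma 9.** Let $\rho,\rho'\in\mathcal A$ with $\rho_0=\rho_0'$, and let $H\in\mathcal T$, $\epsilon\ge0$. Suppose that for all $G\in\mathcal T$,
$$\ell(\rho',G)=\mathcal B(\rho',H;G), \tag{11}$$
$$|\ell(\rho,G)-\mathcal B(\rho,H;G)|\le\epsilon\big(\|G\|_\infty+\|G\|_{\mathcal E}\big). \tag{12}$$
Then $w=\rho'-\rho$ satisfies, for $0<\theta\le1$ and a universal $C$,
$$\sup_t\int F_\theta(w_t)\,dm+\|\tau_\theta(w)\|_{\mathcal E}^2\le C\big(\theta^2\mathcal R(H|0)+\theta\epsilon+\epsilon^2\big).$$

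*Proof.* By regularity and truncation, (11) and (12) extend to step functions with values in $\mathcal F_b$. Put $G=\tau_\theta(w)$ and fix $t$ with $w_t\in\mathcal F$.

There are partitions of $[0,t]$ whose right-endpoint step approximations of $G$ converge in $L^2(0,t;\mathcal F)$. Indeed, average over shifts of a uniform grid and use continuity of translations. By convexity,
$$\int F_\theta(w_t)\,dm\le\sum_i\langle w_{t_i}-w_{t_{i-1}},G_{t_i}\rangle.$$
Apply (11) and (12) and pass to the limit. With all time integrals restricted to $[0,t]$,
$$\int F_\theta(w_t)\,dm\le-\int_0^t\mathcal E(w,G)\,ds+\mathcal B(\rho',H;G)-\mathcal B(\rho,H;G)+\epsilon(\theta+\|G\|_{\mathcal E}). \tag{13}$$

*Local part.* We have $\Gamma(w,G)=\Gamma(G)$, and this measure is carried by $\{|w|\le\theta\}$. Also $|\chi(\rho')-\chi(\rho)|\le|w|$. So the local part of the first three terms in (13) is bounded by
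$$-\Gamma(G)+2\theta|\Gamma(H,G)|\le-\tfrac12\Gamma(G)+2\theta^2\Gamma(H).$$

*Jump part.* Put $\bar\rho=(\rho+\rho')/2$, $r=e^{\nabla H}$ and $b=e^{|\nabla H|}-1$. Then
$$q_{\rho'}-q_\rho=(1-\bar\rho(y))w(x)-\bar\rho(x)w(y).$$
After symmetrization, the jump part of those three terms is $\frac12\int(Aw(x)-Bw(y))\nabla G\,dJ$, where
$$A=(1-\bar\rho(y))r+\bar\rho(y)/r,\qquad B=\bar\rho(x)r+(1-\bar\rho(x))/r.$$
Both coefficients are positive and within $b$ of $1$. Moreover $(w-G)(x)\nabla G\le0\le(w-G)(y)\nabla G$. Since $|G|\le\theta$, the integrand is at most
$$(AG(x)-BG(y))\nabla G\le-(\nabla G)^2+2\theta b|\nabla G|\le-\tfrac12(\nabla G)^2+4\theta^2\min(b,b^2).$$
Finally, $\min(b,b^2)\le C(\Phi(r)+\Phi(1/r))$.

Insert both bounds in (13), and absorb $\epsilon\|G\|_{\mathcal E}$ by Young's inequality. This proves the estimate for almost every $t$. Weak lower semicontinuity extends it to every $t$. ∎

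Since $|s|\le F_\theta(s)/\theta+\theta$, we obtain for compact $K$
$$\sup_t\int_K|w_t|\,dm\le C\big(\theta\mathcal R(H|0)+\epsilon+\epsilon^2/\theta\big)+\theta m(K). \tag{14}$$
In particular, (11) has at most one solution in $\mathcal A$ with a given initial value.

### 7.3 Tilted processes

Let $\rho_0$ be bounded away from $0$ and $1$, with $\rho_0-a\in L^2$. Choose marginals $\rho^n_0$ with the same bounds such that $\rho^n_0-a\to\rho_0-a$ strongly. Let $\mathbb P^H_n$ be the process tilted by $H^n$ as in (4) and started from this product law.

The square of (4) is at most $e^{CN}$ times (4) for $2H^n$. The initial density also has second moment at most $e^{CN}$. Hence
$$\mathbb E_{\mathbb P_n}\big(d\mathbb P^H_n/d\mathbb P_n\big)^2\le e^{C'N}.$$
With exponential tightness, this makes the laws of $\pi^n$ under $\mathbb P^H_n$ tight.

Take a point $\rho'$ in the support of a subsequential limit. Condition $\mathbb P^H_n$ on balls shrinking to $\rho'$ so slowly that their probabilities are at least $N^{-1/2}$. By the second-moment bound, the conditioned laws have entropy $O(N)$ relative to $\mathbb P_n$.

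Under $\mathbb P^H_n$, the variable $\ell_n(\eta,G^n)-\mathcal B_n(\eta,H^n;G^n)$ is the terminal value of a centred martingale with variance $O(1/N)$. Its conditional expectation therefore vanishes in the limit. Proposition 8 shows that $\rho'\in\mathcal A$ solves (11).

By uniqueness, $\mathbb P^H_n$ concentrates at a single solution $\rho^H$. Proposition 8 now gives
$$N^{-1}\operatorname{Ent}(\mathbb P^H_n|\mathbb P_n)\to S_a(\rho_0)+\mathcal W(\rho^H,H),$$
where
$$\mathcal W(\rho,H)=\mathcal B(\rho,H;H)-\mathcal K(\rho,H)=\int_0^T\Big[\int\chi(\rho)\,d\Gamma(H)+\int q_\rho\Phi(e^{\nabla H})\,dJ\Big]dt.$$
By the entropy inequality, every open $O\ni\rho^H$ satisfies
$$\liminf_nN^{-1}\log\mathbb P_n(\pi^n\in O)\ge-S_a(\rho_0)-\mathcal W(\rho^H,H). \tag{15}$$

### 7.4 Lower bound for every path

Let $\rho\in\mathcal A$ have finite rate.

*Step 1: moving away from $0$ and $1$.* Put $\rho^\delta=(1-\delta)\rho+\delta a$. Then $\ell(\rho^\delta,\cdot)=(1-\delta)\ell(\rho,\cdot)$, and
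$$q_{\rho^\delta}\ge(1-\delta(1-a))(1-\delta a)\,q_\rho\ge(1-\delta)q_\rho.$$
So $I(\rho^\delta)\le I(\rho)$. Also $S_a(\rho^\delta_0)\le S_a(\rho_0)$ by convexity. We may therefore assume that $\rho$ is bounded away from $0$ and $1$, say $q_\rho\ge c>0$.

*Step 2: finite-dimensional maximizers.* Let $\Lambda(H)=\ell(\rho,H)-\mathcal K(\rho,H)$. Symmetrization gives $\mathcal K(\rho,H)\ge c\|H\|_{\mathcal E}^2$. Since $I(\rho)<\infty$, the functional $\ell(\rho,\cdot)$ vanishes on directions with $\|H\|_{\mathcal E}=0$. Thus $\Lambda$ has a maximizer $H$ on each finite-dimensional subspace $E\subset\mathcal T$.

This maximizer satisfies $\ell(\rho,G)=\mathcal B(\rho,H;G)$ for $G\in E$. Hence $\Lambda(H)=\mathcal W(\rho,H)$ and, as in Csiszár's Pythagorean identity,
$$\Lambda(H)-\Lambda(G)=\mathcal K(\rho,G)-\mathcal K(\rho,H)-\mathcal B(\rho,H;G-H)\ge c\,\mathcal R(H|G). \tag{16}$$

Choose increasing subspaces $E_k$ whose maximizers $H_k$ satisfy $\Lambda(H_k)\ge I(\rho)-k^{-2}$. By (16), $\mathcal R(H_k|0)\le I(\rho)/c$, and $\mathcal R(H_k|H_j)\le1/(cj^2)$ for $j\le k$.

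*Step 3: convergence of the paths.* Given $G\in\mathcal T$, let $H'$ maximize $\Lambda$ on $E_k+\mathbb RG$. Then
$$\ell(\rho,G)=\mathcal B(\rho,H';G),\qquad\mathcal R(H'|H_k)\le\frac1{ck^2},\qquad\mathcal R(H'|0)\le\frac{I(\rho)}c.$$
For $r=e^{\nabla H_k}$ and $r'=e^{\nabla H'}$ we have
$$|r'-r|\le|\sqrt{r'}-\sqrt r|\,\big(2+|\sqrt{r'}-1|+|\sqrt r-1|\big).$$
Cauchy–Schwarz and $\Phi(s)\ge(\sqrt s-1)^2$ show that (12) holds with $H=H_k$ and $\epsilon=C/k$.

Put $w_k=\rho^{H_k}-\rho$. By (14) with $\theta=1/k$, $w_k\to0$ in $L^1_{loc}$, uniformly in time. By Lemma 9 with $\theta=1$, $w_k$ is bounded in $L^2(0,T;\mathcal F)$.

*Step 4: convergence of the costs.* For fixed $j$, both $|w_k|$ and $|w_k|H_j$ tend weakly to $0$ in $L^2(0,T;\mathcal F)$. By (3),
$$\int_0^T\!\!\int|w_k(x)|\,d\mu_{H_j}\,dt\to0.$$
Maximizing the difference over $r$ shows that $\Phi(r)\le2s\Phi(r/s)+(s-1)^2$. Also $\Gamma(H_k)\le2\Gamma(H_k-H_j)+2\Gamma(H_j)$. Therefore
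$$|\mathcal W(\rho^{H_k},H_k)-\mathcal W(\rho,H_k)|\le4\mathcal R(H_k|H_j)+C_j\int_0^T\!\!\int|w_k(x)|\,d\mu_{H_j}\,dt.$$
Letting $k\to\infty$ and then $j\to\infty$ gives $\mathcal W(\rho^{H_k},H_k)\to I(\rho)$. With (15), this proves the lower bound. ∎

## 8. Proof of Theorem 3

Condition (W) follows from Mosco convergence together with the compactness property

> **(R)** $u_n\rightsquigarrow u$ implies $u_n\to u$ locally.

Indeed, let $|u_n|\le1$ converge vaguely to $u$, and let $\zeta\in C_c$ take values in $[0,1]$. Then $P^n_t(\zeta u_n)\rightsquigarrow P_t(\zeta u)$, so (R) applies. The remainder is bounded by $1-P^n_t\zeta$, whose vague limit $1-P_t\zeta$ vanishes as $\zeta\uparrow1$.

**(a)** We first identify $\mathcal F$. If $\beta=0$, it is $H^{\gamma/2}(\mathbb R)$. If $\beta>0$ and $X$ is split, it is $H^{\gamma/2}(\mathbb R_-)\oplus H^{\gamma/2}(\mathbb R_+)$. This follows from even reflection, density of $C_c^\infty(\mathbb R)$ in $H^{\gamma/2}(\mathbb R)$, and continuity of the traces at $0^\pm$ when $\gamma>1$.

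If $0<\beta<\gamma-1$, then $\mathcal F$ is the subspace where $u(0^-)=u(0^+)$. To see this, approximate on each half-line and correct the vanishing mismatch at $0$ by a multiple of a fixed one-sided bump.

For $\zeta\in C_c^\infty$ with values in $[0,1]$ and equal to $1$ near $0$, scaling gives $|\mathcal E(\zeta(\cdot/R),v)|\le CR^{-\gamma}\|v\|_{L^1}$. This implies conservativeness [FOT, Theorem 1.6.6].

For an interval $U$ of length $r$ within one half-line,
$$\int_{U^2}(\nabla u)^2\,dm_n\,dm_n\le Cr^{1+\gamma}\int_{U^2}(\nabla u)^2\,dJ_n.$$
So averaging on intervals of length $r$ changes $u$ by $O(r^{\gamma/2}\mathcal E_n(u)^{1/2})$ in $L^2$. This gives (R). If $\gamma>1$, telescoping dyadic averages also gives
$$|\nabla u(x,y)|^2\le C|x-y|^{\gamma-1}\mathcal E_n(u)$$
on each half-line. Weakly convergent sequences of bounded energy then converge locally uniformly up to $0^\pm$.

The bonds across the barrier contribute to $\mathcal E_n(u)$ the quantity
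$$\alpha n^{\gamma-1-\beta}\sum_{x<0\le y}p(y-x)\big(u(\tfrac yn)-u(\tfrac xn)\big)^2. \tag{17}$$
For $u\in\mathrm{Lip}_c(\mathbb R)$, this is $n^{-\beta}$ times a convergent Riemann sum. For $u\in\mathrm{Lip}_c(X)$ with $X$ split, it is $O(n^{-\beta}\log n)$ if $\gamma\le1$. If $\gamma>1$, the sum in (17) converges to $(u(0^+)-u(0^-))^2\sum_{z\ge1}zp(z)$. The other bonds give Riemann sums. Thus $\mathcal E_n\to\mathcal E$ on the core $\mathrm{Lip}_c(X)$, which gives the Mosco upper bound.

The lower bound follows from Fatou's lemma, using convergence at $0^\pm$ for the atoms. If $0<\beta<\gamma-1$, boundedness of (17) forces $u(0^-)=u(0^+)$, as required. The same Fatou argument with fourth powers proves (J).

**(b)** Strong convergence of the semigroups is proved in [CFS, §3.1], from the invariance principle [ABDH]. Condition (J) is void. It remains to check (R).

For small $\delta>0$, the edges with $\omega_e\ge\delta$ have an infinite cluster $\mathcal C_\delta$. By uniqueness of infinite clusters, $\mathcal C_\delta\uparrow\mathcal C$ as $\delta\downarrow0$. By [B, Theorem 1], the heat kernel $k_t$ of simple random walk on $\mathcal C_\delta$ satisfies $k_t(x,y)\ge c_\delta t^{-d/2}$ whenever $t\ge S_x\vee|x-y|_1^2$. Here $S_x$ is finite and can be taken stationary.

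The spectral theorem bounds $\sum_{x,y}k_t(x,y)(\nabla u)^2$ by $Ct$ times the sum of $(\nabla u)^2$ over the edges of $\mathcal C_\delta$. Take $t=(rn)^2$. Bound the contribution of sites outside $\mathcal C_\delta$, or with $S_x>t$, by the ergodic theorem. For $u_n\rightsquigarrow u$ and compact $K$ we get
$$\limsup_n\,r^{-d}\int_{K^2\cap\{|x-y|_1\le r\}}(\nabla u_n)^2\,dm_n\,dm_n\le C_\delta r^2+C\,\mathbb P(0\in\mathcal C\setminus\mathcal C_\delta).$$
Let $r\to0$ and then $\delta\to0$. Thus $u_n$ is close in $L^2_{loc}$ to its averages on small cubes. These averages converge, which proves (R).

**(c)** On the split line let
$$\mathcal E(u)=\int(u')^2+\kappa\big(u(0^+)-u(0^-)\big)^2.$$
Away from the slow bonds, $|\nabla u(x,y)|^2\le|x-y|\,\mathcal E_n(u)$ on each side. Mosco convergence, (R) and (J) follow as in (a).

With two bonds of conductance $2\kappa n$, minimizing over the value at the middle site gives the same limit form, so (W) holds. If $f_n\Rightarrow f$, that value must converge to $(f(0^-)+f(0^+))/2$. Hence $\mathcal Q_n(f_n)\to\mathcal Q(f)/4$, and (J) fails. ∎

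This last example is the analogue of the reduction of shot noise by a double barrier, familiar in mesoscopic physics.

## References

[ABDH] S. Andres, M. Barlow, J.-D. Deuschel, B. Hambly, Invariance principle for the random conductance model, *PTRF* 156 (2013).

[B] M. Barlow, Random walks on supercritical percolation clusters, *Ann. Probab.* 32 (2004).

[BBL] J. Borcea, P. Brändén, T. Liggett, Negative dependence and the geometry of polynomials, *JAMS* 22 (2009).

[BGM] C. Bernardin, P. Gonçalves, J. P. Mangi, arXiv:2603.25957.

[BH] J. Barré, H. Horii, arXiv:2610.18182.

[C] J. P. Chen, arXiv:1705.10290.

[CFS] A. Chiarini, S. Floreani, F. Sau, arXiv:2303.04127.

[CGJ] P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, arXiv:2201.10540.

[CGJ2] P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, arXiv:2212.12089.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed.

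[EFGNT] D. Erhard, T. Franco, P. Gonçalves, A. Neumann, M. Tavares, Non-equilibrium fluctuations for the SSEP with a slow bond, *Ann. IHP Probab. Stat.* 56 (2020).

[F] A. Faggionato, arXiv:1003.5521.

[FK] J. Feng, T. Kurtz, *Large Deviations for Stochastic Processes*.

[FN] T. Franco, A. Neumann, Large deviations for the exclusion process with a slow bond, *Ann. Appl. Probab.* 27 (2017).

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed.

[FSV] J. Farfan, A. Simas, F. Valentim, arXiv:0911.4394.

[GKX] P. Gonçalves, J. Kern, L. Xu, arXiv:2410.17899.

[JL] M. Jara, C. Landim, Quenched non-equilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder, *Ann. IHP Probab. Stat.* 44 (2008).

[KL] C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*.

[KOV] C. Kipnis, S. Olla, S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, *CPAM* 42 (1989).

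[KS] K. Kuwae, T. Shioya, Convergence of spectral structures, *Comm. Anal. Geom.* 11 (2003).

[LS] C. Landim, S. Sethuraman, arXiv:2609.37897.

[MFT] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, Macroscopic fluctuation theory, *Rev. Mod. Phys.* 87 (2015).

[PP] R. Pemantle, Y. Peres, Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures, *Combin. Probab. Comput.* 23 (2014).

[R] K. Ravishankar, Fluctuations from the hydrodynamical limit for the symmetric simple exclusion in $\mathbb Z^d$, *Stoch. Proc. Appl.* 42 (1992).
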